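\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Gauge symmetry and sample-to-sample fluctuations of the largest relaxation time \\ of the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the distribution over samples of the largest relaxation time $t_{eq}=1/E_1$ of the Sherrington-Kirkpatrick model of $N$ spins with Gaussian couplings. Here $E_1$ is the first excited energy of the quantum Hamiltonian associated with the master equation. The width of the distribution of $\ln t_{eq}$ defines an exponent $\psi_{width}$, for which numerical estimates exist, while Gaussian concentration gives only $\psi_{width}\le 1/2$. We prove that the variance of $\ln t_{eq}$ is at most $C\,T^{-2}N^{3/4}\ln N$, with the same constant $C$ for all $N$ and all temperatures $T$, so that $\psi_{width}\le 3/8$. We also obtain (i) a tail bound on this scale, and (ii) the same bounds for every other relaxation time and for the largest energy barrier at zero temperature. These results follow from a general variance inequality for gauge-invariant functions of the couplings whose gradient, viewed as a matrix, has bounded trace norm and small rows. The proof needs no information on the valleys, on the saddles or on the Parisi solution.
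\end{abstract}

\maketitle

\section{Introduction}

A finite disordered system whose dynamics satisfies detailed balance reaches equilibrium on a time $t_{eq}=1/E_1$, where $E_1$ is the spectral gap of the master equation. The barrier $\Gamma_{eq}=\ln t_{eq}$ depends on the sample. For the Sherrington-Kirkpatrick (SK) model of $N$ spins \cite{SK}, its mean and its width are usually described by two exponents
\begin{equation}
\E\,\Gamma_{eq}\sim N^{\psi},\qquad \Delta(N)\equiv(\Var\Gamma_{eq})^{1/2}\sim N^{\psi_{width}}
\label{exponents}
\end{equation}
where $\E$ denotes the disorder average.

Monthus and Garel \cite{MG} computed $E_1$ sample by sample for $N\le 20$. They found $\psi\simeq 1/3$, as predicted in \cite{RM,KH}. They could not extract $\psi_{width}$ from the variance, but a rare-event reading of the tail of the distribution led them to propose $\psi_{width}\simeq 0.26$. Simulations of larger systems, with other definitions of the barrier, have given the values $0.25$ \cite{BJ} and $1/3$ \cite{Billoire}.

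The rigorous results concern the typical size of $\Gamma_{eq}$. For heat-bath dynamics the gap stays bounded away from zero above $T_c=1$ \cite{OAgap}, and below $T_c$ there are stretched-exponential barriers for typical initial states \cite{OAbarrier}. At low enough temperature, Sellke \cite{Sellke} has shown that $\Gamma_{eq}$ is of order $N$, because of rare deep traps. The small sizes of \cite{MG} are therefore not in the asymptotic regime, and the width has to be examined anew. In the spin-glass phase, the only rigorous bound on it that we know of is the direct consequence of the Gaussian Poincar\'e inequality
\begin{equation}
\Var \Gamma_{eq}\le C\,N/T^2,\qquad\text{that is}\qquad \psi_{width}\le 1/2
\label{poincare}
\end{equation}

For the free energy in zero field, the analogue of Eq.~\ref{poincare} is known to be too large. Chatterjee \cite{Chatterjee} gained a logarithm and called the phenomenon superconcentration (see also \cite{ChenLam}), and the exponent $1/6$ of the standard deviation has recently been established \cite{OAfluct}. These results concern the partition function, whose logarithm is convex in the couplings and has the Gibbs correlations as its gradient. The barrier instead compares a trap with a saddle, and no formula of the Parisi type is known for it.

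In this paper we show that gauge symmetry is enough to improve Eq.~\ref{poincare} by a power of $N$. For all $N\ge2$ and all $T>0$,
\begin{equation}
\Var \Gamma_{eq}\le \frac{C}{T^2}\,N^{3/4}\ln N,\qquad\text{so that}\qquad \psi_{width}\le \frac38
\label{main}
\end{equation}
This is an upper bound, and we do not determine the exact value of $\psi_{width}$.

The paper has the following plan. Section \ref{secH} isolates two properties of the spectrum as a function of the couplings. Section \ref{secvar} proves a variance inequality for all functions with these properties. Section \ref{secSK} applies it to the SK dynamics, and section \ref{secconc} contains our conclusions.

\section{Spectrum of the quantum Hamiltonian as a function of the disorder}
\label{secH}

\subsection{Master equation and choices of transition rates}

A configuration ${\cal C}=\{S_i\}$ of $N$ spins $S_i=\pm1$ has the energy
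\begin{equation}
U({\cal C})=-\frac{1}{\sqrt{N-1}}\sum_{i<j}g_{ij}S_iS_j
\end{equation}
where the $g_{ij}=g_{ji}$ are independent standard Gaussian variables. The dynamics flips one spin at a time, with rates $W({\cal C}\to{\cal C}')$. Detailed balance states that $w({\cal C},{\cal C}')=e^{-U({\cal C})/T}W({\cal C}\to{\cal C}')$ is symmetric. For neighboring configurations of energies $U$ and $U'$, we allow any of the choices
\begin{equation}
w=\min\big(e^{-U/T},e^{-U'/T}\big),\qquad w=\frac{1}{e^{U/T}+e^{U'/T}},\qquad w=e^{-(U+U')/2T}
\label{rates}
\end{equation}
The first is the Metropolis dynamics studied in \cite{MG}, the second is the heat-bath dynamics, and the third gives constant hopping terms.

The master operator is similar to $-H$, where $H$ is a symmetric quantum Hamiltonian \cite{MG}. The eigenvalues $0=E_0<E_1\le E_2\le\dots$ of $H$ obey the min-max formula
\begin{equation}
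E_n=\min_{\dim {\cal V}=n+1}\ \max_{0\ne\phi\in{\cal V}}\
\frac{\frac12\sum_{{\cal C},{\cal C}'}w({\cal C},{\cal C}')\,[\phi({\cal C})-\phi({\cal C}')]^2}{\sum_{\cal C}e^{-U({\cal C})/T}\phi({\cal C})^2}
\label{minmax}
\end{equation}

\subsection{Two properties of the spectrum}
\label{secprop}

(i) \emph{Gauge invariance.} Reversing the signs of all the couplings $(g_{ij})_{j\ne i}$ of one spin amounts to the relabeling $S_i\to-S_i$. This leaves each $E_n$ unchanged.

(ii) \emph{Stability.} Suppose that all energies change by at most $\epsilon$. Each weight in Eq.~\ref{minmax} is then multiplied by a factor between $e^{-\epsilon/T}$ and $e^{\epsilon/T}$. So $T\ln E_n$ changes by at most $2\epsilon$ for every $n\ge1$. This is the perturbation argument of Holley and Stroock \cite{HS87}.

We call \emph{gauge observable} any function $Y(g)$ that is invariant under the sign reversals of (i) and satisfies
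\begin{equation}
|Y(g)-Y(g')|\le\max_{\cal C}|U_g({\cal C})-U_{g'}({\cal C})|
\label{lip}
\end{equation}
Thus $(T/2)\ln(1/E_n)$ is a gauge observable.

\subsection{The gradient as a matrix}
\label{secgrad}

We write $a,b,c$ for pairs $\{i,j\}$ of distinct sites, $\partial_a=\partial/\partial g_a$, and $e_i$ for the coordinate vectors of $\mathbb{R}^N$. The Euclidean norm of a vector is $|\cdot|$. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius product and norm, and $\|\cdot\|_1$ is the trace norm.

The \emph{gradient matrix} of a function $f(g)$ is the symmetric matrix $G$ with entries $G_{ij}=\partial_{\{i,j\}}f$ and zero diagonal. If $Y$ is a gauge observable, then $f=Y/\sqrt{2N}$ satisfies
\[
|f(g)-f(g')|\le \frac1N\max_{S}\Big|\sum_{i<j}(g_{ij}-g'_{ij})S_iS_j\Big|
\]
The right-hand side is a norm of $g-g'$. Wherever $f$ is differentiable, hence almost everywhere, its gradient lies in the dual unit ball. This means that $G$ is a convex combination of the matrices $\pm(SS^{t}-I)/N$ with $S\in\{\pm1\}^N$. Each of these has entries bounded by $1/N$ and trace norm $2(N-1)/N$. Therefore
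\begin{equation}
|Ge_i|^2\le \frac1N\quad\text{for all } i,\qquad\qquad \|G\|_1\le2
\label{hyp}
\end{equation}

\section{Variance inequality for gauge-invariant functions}
\label{secvar}

\begin{theorem}
\label{thgeneral}
For each $\nu>0$ there is a constant $C_\nu$ with the following property. Let $N\ge2$, and let $f(g)$ be a Lipschitz gauge-invariant function whose gradient matrix satisfies Eq.~\ref{hyp} almost everywhere. Then
\begin{equation}
\Var f\le C_\nu\left(p\,N^{-1/4}\ln N+N^{-\nu}\right),\qquad\text{where } p=\E\|G\|_1\le2
\label{general}
\end{equation}
\end{theorem}

Neither the symmetry nor the bound on the trace norm can be dropped. The function $N^{-1}\sum_a g_a$ violates only the first, $N^{-1}\sum_a|g_a|$ violates only the second, and both have a variance of order one.

The proof is a cavity argument \cite{MPV} applied to the gradient. We first smooth $f$ and call $M$ the resulting gradient matrix. We then fit each derivative $\partial_aM$ twice by a product $BM$, once with $B$ antisymmetric and once with $B$ symmetric. Because $M$ is a symmetric matrix, the two fits together account for almost all of $\|\partial_aM\|^2$. On the other hand, gauge symmetry forces them to miss a total amount of order $\|M\|^2$, provided they depend weakly on the couplings of each single spin. The bound on the trace norm guarantees this weak dependence, so $M$ must be small.

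Throughout this section $C$ denotes constants that depend only on $\nu$, and
\begin{equation}
\theta=N^{-1/4},\qquad s_0=\theta\ln N
\end{equation}
We may assume that $N$ exceeds any given constant depending on $\nu$, and in particular that $s_0<1/2$. Indeed Eq.~\ref{hyp} gives $\|G\|\le1$, hence $\|G\|^2\le\|G\|_1$, so that the Poincar\'e inequality $\Var f\le\frac12\E\|G\|^2\le p/2$ covers bounded $N$.

\subsection{Smoothing over the disorder}

As in \cite{Chatterjee}, we use the Ornstein-Uhlenbeck semigroup $P_sh(g)=\E_\xi\,h(e^{-s}g+\sqrt{1-e^{-2s}}\,\xi)$, where $\xi$ is an independent copy of $g$. Its generator is ${\cal L}=\sum_a(\partial_a^2-g_a\partial_a)$. For $s>0$, the function $F=P_sf$ is smooth and gauge invariant. Its gradient matrix is $M=e^{-s}P_sG$, which again satisfies Eq.~\ref{hyp}, with $\E\|M\|_1\le p$. We set
\[
V_a=\partial_aM,\qquad q(s)=\E\|M\|^2
\]
Since $\frac{d}{ds}\E F^2=-2\sum_a\E(\partial_aF)^2=-q(s)$, we have
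\begin{equation}
\Var f=\int_0^\infty q(s)\,ds,\qquad q(s)\le p,\qquad q(s+s')\le e^{-2s'}q(s)
\label{varint}
\end{equation}

For a bounded vector-valued function $h$, one has $\partial_aP_sh=(e^{2s}-1)^{-1/2}\,\E_\xi[\xi_a\,h(e^{-s}g+\sqrt{1-e^{-2s}}\,\xi)]$. Bessel's inequality then gives $\sum_a|\partial_aP_sh|^2\le\sup|h|^2/(2s)$ at every point. Using this twice with $s/2$ gives $\sum_{a,c}|\partial_a\partial_cP_sh|^2\le\sup|h|^2/s^2$. We take $h=Ge_i$ and use the symmetry of mixed derivatives, in the form
\[
\sum_{b\ni i}\|\partial_bM\|^2=2\sum_a|\partial_aMe_i|^2,\qquad
\sum_{b\ni i}\sum_a\|\partial_bV_a\|^2=2\sum_{a,c}|\partial_a\partial_cMe_i|^2
\]
This yields, for every $g$ and every $i$,
\begin{equation}
\sum_a\|V_a\|^2\le\frac1{2s},\qquad
\sum_{b\ni i}\|\partial_bM\|^2\le\frac1{Ns},\qquad
\sum_{b\ni i}\sum_a\|\partial_bV_a\|^2\le\frac2{Ns^2}
\label{pointwise}
\end{equation}

\subsection{Inequality for the couplings of one spin}

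\begin{lemma}
\label{lemcavity}
Let $y$ be a standard Gaussian vector of $\mathbb{R}^N$. Let $\Phi(y)$ and $h(y)$ be smooth even functions with square-integrable gradients. For any fixed antisymmetric matrix $B^-$ and any fixed symmetric matrix $B^+$,
\begin{equation}
\E|\nabla h-B^-\nabla\Phi|^2+\E|\nabla h-B^+\nabla\Phi|^2\ \ge\ \E|\nabla h|^2
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Expand $\Phi$ and $h$ in Hermite polynomials. Different degrees $k$ give orthogonal contributions, and by evenness only $k\ge2$ contributes to the gradients. At degree $k$ we can write, in terms of Wick products,
\[
(\nabla\Phi)_j=\frac{1}{\sqrt{(k-1)!}}\sum_{j_2,\dots,j_k}\tau_{jj_2\dots j_k}:\!y_{j_2}\cdots y_{j_k}\!:
\]
where the tensor $\tau$ is symmetric in all its $k$ indices. Let $\omega$ be the corresponding tensor for $h$, and let $B_l$ denote the action of a matrix $B$ on the index number $l$. The contribution of degree $k$ to $\E|\nabla h-B\nabla\Phi|^2$ is $|\omega-B_1\tau|^2$.

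By symmetry of the tensors, $|\omega-B^+_1\tau|=|\omega-B^+_2\tau|$. The operator $B_1^-B_2^+$ is antisymmetric, so $B_1^-\tau$ and $B_2^+\tau$ are orthogonal. Hence
\[
|\omega-B_1^-\tau|^2+|\omega-B_2^+\tau|^2=|\omega|^2+|\omega-B_1^-\tau-B_2^+\tau|^2\ge|\omega|^2
\]
Summing over $k$ completes the proof. $\square$

This lemma is an infinitesimal form of the monotonicity of the Bures distance under partial trace, and the matrix $B^+$ below is a regularized symmetric logarithmic derivative \cite{Uhlmann,BC}.

\subsection{Two regularized fits}

Let $M$ and $V$ be symmetric matrices. Denote by $\lambda_\alpha$ and $v_\alpha$ the eigenvalues and orthonormal eigenvectors of $M$, and use Greek indices for matrix elements in this basis. We define
\[
\Lambda=(M^2+\theta^2)^{1/2},\qquad D_{\alpha\beta}=\lambda_\alpha^2+\lambda_\beta^2+\theta^2,\qquad
m_i=\sum_\alpha|\lambda_\alpha|\,v_\alpha(i)^2
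\]
so that $\sum_im_i=\|M\|_1$. We also define
\[
\|Z\|_M^2=\sum_{\alpha\beta}D_{\alpha\beta}Z_{\alpha\beta}^2=\|MZ\|^2+\|ZM\|^2+\theta^2\|Z\|^2,
\qquad X(M,V)=\sum_{\alpha\beta}\frac{V_{\alpha\beta}^2}{\sqrt{D_{\alpha\beta}}}
\]
The two fits $B^\pm$ and their residuals $R^\pm$ are
\begin{equation}
B^\pm_{\alpha\beta}=\frac{\lambda_\beta\pm\lambda_\alpha}{D_{\alpha\beta}}\,V_{\alpha\beta},\qquad R^\pm=V-B^\pm M
\label{fits}
\end{equation}
Here $B^+$ is symmetric and $B^-$ is antisymmetric. Each minimizes $\|V-BM\|^2+\frac12\theta^2\|B\|^2$ within its symmetry class, so it is a ridge regression. Part (d) of the next lemma is a stability estimate of the kind introduced for such regressions by Bousquet and Elisseeff \cite{BE}.

\begin{lemma}
\label{lemfit}
Write $X=X(M,V)$.

(a) The residuals satisfy $\|R^+\|^2+\|R^-\|^2-\|V\|^2\le\theta X$.

(b) One has $\|B^+\|_M^2+\|B^-\|_M^2\le2\|V\|^2$ and $\|\Lambda^{-1/2}R^\pm\|^2\le2X$. Both $\|B^\pm\|^2$ and $\|\Lambda^{-1}R^\pm\|^2$ are at most $2X/\theta\le2\|V\|^2/\theta^2$.

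(c) For any matrix $Z$ and any site $i$, $\ \theta\,|ZMe_i|^2\le|\Lambda^{1/2}ZMe_i|^2\le\frac12m_i\|Z\|_M^2$.

(d) Let $\tilde B^\pm$ be the fits for symmetric matrices $\tilde M=M+\delta M$ and $\tilde V=V+\delta V$, with $\|\delta M\|\le\theta$. Then
\[
\|\tilde B^\pm-B^\pm\|_M^2\le C\left(\|\delta V\|^2+\|\delta M\|^2X/\theta\right)
\]
\end{lemma}

\noindent\emph{Proof.} For any $Z$ with $Z^t=\pm Z$, Eq.~\ref{fits} gives the normal equation, in two equivalent forms:
\begin{equation}
\langle Z,B^\pm\rangle_M=2\langle ZM,V\rangle,\qquad\qquad \theta^2\langle Z,B^\pm\rangle=2\langle ZM,R^\pm\rangle
\label{normal}
\end{equation}

(a) Take $Z=B^\pm$ in the first form and use $\|B^\pm M\|^2\le\frac12\|B^\pm\|_M^2$. This gives $\|R^\pm\|^2\le\|V\|^2-\frac12\|B^\pm\|^2_M$. Moreover
\begin{equation}
\frac12\left(\|B^+\|_M^2+\|B^-\|_M^2\right)=\sum_{\alpha\beta}\frac{\lambda_\alpha^2+\lambda_\beta^2}{D_{\alpha\beta}}V_{\alpha\beta}^2=\|V\|^2-\theta^2\sum_{\alpha\beta}\frac{V_{\alpha\beta}^2}{D_{\alpha\beta}}
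\label{sumB}
\end{equation}
Since $D_{\alpha\beta}\ge\theta^2$, the last term is at most $\theta X$ in absolute value.

(b) The first bound follows from Eq.~\ref{sumB}. Put $\hat\lambda_\alpha=(\lambda_\alpha^2+\theta^2)^{1/2}$, so that $R^\pm_{\alpha\beta}=V_{\alpha\beta}(\hat\lambda_\alpha^2\mp\lambda_\alpha\lambda_\beta)/D_{\alpha\beta}$. Then
\[
(R^\pm_{\alpha\beta})^2\le 2\hat\lambda_\alpha^2\,V_{\alpha\beta}^2/D_{\alpha\beta},\qquad (B^\pm_{\alpha\beta})^2\le2V_{\alpha\beta}^2/D_{\alpha\beta}
\]
The remaining bounds follow from $\theta\le\hat\lambda_\alpha\le\sqrt{D_{\alpha\beta}}$.

(c) The first inequality is $\Lambda\ge\theta$. For the second, the Cauchy-Schwarz inequality gives
\[
\sum_\alpha\hat\lambda_\alpha\Big(\sum_\beta Z_{\alpha\beta}\lambda_\beta v_\beta(i)\Big)^2
\le\sum_\alpha\Big(\sum_\beta D_{\alpha\beta}Z_{\alpha\beta}^2\Big)\Big(\sum_\beta\frac{\hat\lambda_\alpha\lambda_\beta^2}{D_{\alpha\beta}}v_\beta(i)^2\Big)
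\]
The last factor is at most $m_i/2$, because $D_{\alpha\beta}\ge2\hat\lambda_\alpha|\lambda_\beta|$.

(d) Drop the sign $\pm$ and put $Z=\tilde B-B$. Since $\|\delta M\|\le\theta$, the norms $\|Z\|_M$ and $\|Z\|_{\tilde M}$ differ by a factor of at most $\sqrt5$. Use the first form of Eq.~\ref{normal} for $\tilde B$ and the second for $B$:
\begin{align*}
\|Z\|_{\tilde M}^2&=2\langle Z\tilde M,\tilde V-B\tilde M\rangle-\theta^2\langle Z,B\rangle\\
&=2\langle Z\tilde M,\ \delta V-B\,\delta M\rangle+2\langle \Lambda Z\,\delta M,\ \Lambda^{-1}R\rangle
\end{align*}
We have $\|Z\tilde M\|\le\|Z\|_{\tilde M}$ and $\|\Lambda Z\|\le\|Z\|_M$. Therefore
\[
\|Z\|_M\le C\left[\|\delta V\|+\|\delta M\|\left(\|B\|+\|\Lambda^{-1}R\|\right)\right]
\]
and (b) completes the proof. $\square$

\subsection{Sum rule for the small eigenvalues of the gradient}

We return to $M=e^{-s}P_sG$ and set $X_s=\sum_aX(M,V_a)$. This quantity is large when eigenvalues of $M$ cross zero. The next lemma controls it on average.

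\begin{lemma}
\label{lemsum}
$\displaystyle\int_{s_0}^\infty\E X_s\,ds\le p\ln N$.
\end{lemma}

\noindent\emph{Proof.} Let $\varphi(\lambda)=\int_0^\lambda\operatorname{arcsinh}(u/\theta)\,du$, so that $\varphi\ge0$, $\lambda\varphi'(\lambda)\ge0$ and $\varphi''(\lambda)=(\lambda^2+\theta^2)^{-1/2}$. We have $\partial_sM={\cal L}M-M$. Gaussian integration by parts, together with the Daleckii-Krein formula for the derivative of a matrix function \cite{Bhatia}, gives
\[
\frac{d}{ds}\E\Tr\varphi(M)=-\E\sum_a\sum_{\alpha\beta}\frac{\varphi'(\lambda_\alpha)-\varphi'(\lambda_\beta)}{\lambda_\alpha-\lambda_\beta}(V_a)_{\alpha\beta}^2-\E\Tr M\varphi'(M)
\]
where the ratio means $\varphi''(\lambda_\alpha)$ if $\lambda_\alpha=\lambda_\beta$. This ratio is a value of $\varphi''$ between $\lambda_\alpha$ and $\lambda_\beta$, so it is at least $D_{\alpha\beta}^{-1/2}$. The right-hand side is thus at most $-\E X_s$. Finally $|\lambda_\alpha|\le1$, so at $s=s_0$ we have $\E\Tr\varphi(M)\le p\operatorname{arcsinh}(1/\theta)\le p\ln N$. $\square$

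\subsection{Resampling the couplings of one spin}

Fix $s\in[s_0,1]$. Let $B_a^\pm$ and $R_a^\pm$ be the fits and residuals of the pair $(M,V_a)$. For a site $i$, write $g=(y,z)$, where $y=(g_{ij})_{j\ne i}$ and $z$ contains the other couplings. Let $\tilde y$ be an independent copy of $y$. For any quantity $Q(g)$, put $\tilde Q=Q(\tilde y,z)$ and $\delta_iQ=\tilde Q-Q$.

\begin{lemma}
\label{lemresample}
For $s_0\le s\le1$,
\[
\frac1\theta\sum_i\sum_{a,\pm}\E\left[m_i\|\delta_iB_a^\pm\|_M^2\right]\le C\left(\theta\,\E X_s+\frac{p\,\theta^2}{s}+N^{-\nu}\right)
\]
\end{lemma}

\noindent\emph{Proof.} Let $h(y)$ be a vector-valued function with $\sum_b|\partial_bh|^2\le\kappa^2$ everywhere. The function $|h(y)-h(\tilde y)|$ is $\sqrt2\kappa$-Lipschitz, and its mean square is at most $2\kappa^2$ by the Poincar\'e inequality. By Gaussian concentration \cite{BLM}, it exceeds $\sqrt2\kappa(1+u)$ with probability at most $e^{-u^2/2}$.

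We apply this at fixed $z$ to $M$ and to the family $(V_a)$, with $\kappa$ given by Eq.~\ref{pointwise} and $u^2=2(\nu+2)\ln N$. Note that $\ln N/(Ns)\le\theta^3$ for $s\ge s_0$. Outside an event ${\cal B}_i$ of probability at most $2N^{-\nu-2}$, we obtain
\[
\|\delta_iM\|^2\le C\theta^3\le\theta^2,\qquad\sum_a\|\delta_iV_a\|^2\le C\theta^3/s
\]
Lemma \ref{lemfit}(d) then gives, outside ${\cal B}_i$,
\begin{equation}
\sum_{a,\pm}\|\delta_iB_a^\pm\|_M^2\le C\left(\theta^3/s+\theta^2X_s\right)
\label{stab}
\end{equation}
The right-hand side does not depend on $i$, and $X_s$ is evaluated in the original sample $g$. We multiply by $m_i/\theta$ and sum over $i$. Since $\sum_im_i=\|M\|_1$ is at most $2$ and has mean at most $p$, this produces the first two terms of the lemma.

On ${\cal B}_i$ we use $m_i\le1$, $D_{\alpha\beta}\le3$, the last bound of Lemma \ref{lemfit}(b), and Eq.~\ref{pointwise}. They give $\theta^{-1}m_i\sum_{a,\pm}\|\delta_iB_a^\pm\|_M^2\le C/(\theta^3s)\le CN$. The events ${\cal B}_i$ therefore contribute at most $CN^{-\nu}$ in total. $\square$

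\subsection{Proof of Theorem \ref{thgeneral}}

For $s\in[s_0,1]$, define
\[
\ell_{a,i}=|R_a^+e_i|^2+|R_a^-e_i|^2-|V_ae_i|^2
\]
Lemma \ref{lemfit}(a) gives the upper bound
\begin{equation}
\sum_{a,i}\ell_{a,i}\le\theta X_s
\label{upper}
\end{equation}
We now bound $\E\,\ell_{a,i}$ from below, separating two cases.

\subsubsection{Pairs $a$ that do not contain the site $i$}

Complete $y$ into a vector of $\mathbb{R}^N$ by a dummy Gaussian coordinate at position $i$. At fixed $z$ we have $Me_i=\nabla_yF$ and $V_ae_i=\nabla_y\partial_aF$. Both $F$ and $\partial_aF$ are even in $y$, by gauge invariance. The matrices $\tilde B_a^\pm$ depend only on $(\tilde y,z)$. Lemma \ref{lemcavity}, applied at fixed $(\tilde y,z)$, thus gives
\[
\E\Big[\sum_\pm|(V_a-\tilde B_a^\pm M)e_i|^2-|V_ae_i|^2\Big]\ge0
\]
Write $(V_a-\tilde B_a^\pm M)e_i=r-d$, with $r=R_a^\pm e_i$ and $d=(\delta_iB_a^\pm)Me_i$. We have $2|r\cdot d|\le\theta|\Lambda^{-1/2}r|^2+\theta^{-1}|\Lambda^{1/2}d|^2$. Lemma \ref{lemfit}(c) then yields
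\[
|r-d|^2\le|r|^2+\theta|\Lambda^{-1/2}r|^2+\theta^{-1}m_i\|\delta_iB_a^\pm\|_M^2
\]
We sum over $\pm$, $a$ and $i$. The middle terms add up to at most $4\theta X_s$, by Lemma \ref{lemfit}(b). The last terms are controlled by Lemma \ref{lemresample}. Hence
\begin{equation}
\sum_i\sum_{a\not\ni i}\E\,\ell_{a,i}\ge-C\left(\theta\,\E X_s+\frac{p\,\theta^2}{s}+N^{-\nu}\right)
\label{lower1}
\end{equation}

\subsubsection{Pairs $a$ that contain the site $i$}

For any vectors $v,u_+,u_-$,
\[
|v-u_+|^2+|v-u_-|^2-|v|^2\ge|v|^2-2v\cdot(u_++u_-)\ge\tfrac12|v|^2-4|u_+|^2-4|u_-|^2
\]
We take $v=V_ae_i$ and $u_\pm=B_a^\pm Me_i$. Parts (b) and (c) of Lemma \ref{lemfit} give
\[
\ell_{a,i}\ge\tfrac12|V_ae_i|^2-4\theta^{-1}m_i\|V_a\|^2
\]
By Eq.~\ref{pointwise}, $\sum_{a\ni i}\|V_a\|^2\le\theta^4/s$. The vector $Me_i$ is odd in $y$, so its mean at fixed $z$ vanishes. The Poincar\'e inequality in the variable $y$ therefore gives $\sum_{a\ni i}\E|V_ae_i|^2\ge\E|Me_i|^2$. Summing over $i$, we obtain
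\begin{equation}
\sum_i\sum_{a\ni i}\E\,\ell_{a,i}\ge\frac12\,q(s)-\frac{4p\,\theta^3}{s}
\label{lower2}
\end{equation}

\subsubsection{Integration over the smoothing time}

Together, Eqs.~\ref{upper}, \ref{lower1} and \ref{lower2} give
\begin{equation}
q(s)\le C\left(\theta\,\E X_s+\frac{p\,\theta^2}{s}+N^{-\nu}\right)\qquad\text{for } s_0\le s\le1
\end{equation}
By Lemma \ref{lemsum}, $\int_{s_0}^1q\,ds\le C(p\,\theta\ln N+N^{-\nu})$. The other two ranges are handled by Eq.~\ref{varint}:
\[
\int_0^{s_0}q\,ds\le p\,\theta\ln N,\qquad\qquad\int_1^\infty q\,ds\le\frac{q(1)}2\le\int_{1/2}^1q\,ds\le\int_{s_0}^1q\,ds
\]
The sum of the three integrals is $\Var f$, which proves Eq.~\ref{general}. $\square$

\section{Statistics of the barrier in the Sherrington-Kirkpatrick model}
\label{secSK}

\subsection{Width and tails of the distribution}

\begin{theorem}
\label{thSK}
Let $N\ge2$ and $T>0$, and take any of the rates of Eq.~\ref{rates}. Let $\Gamma=\ln(1/E_n)$ with $1\le n<2^N$; the case $n=1$ is $\Gamma_{eq}=\ln t_{eq}$. Then
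\begin{equation}
\Var\Gamma\le\frac{C}{T^2}\,N^{3/4}\ln N
\label{varSK}
\end{equation}
where $C$ is a universal constant. If $\Gamma_{med}$ is a median of $\Gamma$, then for all $\nu>0$ and $u>0$,
\begin{equation}
\Prob\left(|\Gamma-\Gamma_{med}|>\frac{u}{T}\,N^{3/8}\sqrt{\ln N}\right)\le C_\nu\left(e^{-u/C_\nu}+N^{-\nu}\right)
\label{tailSK}
\end{equation}
where $C_\nu$ depends only on $\nu$. The same bounds hold, without the factors of $T$, for every gauge observable.
\end{theorem}

\noindent\emph{Proof.} Let $Y$ be a gauge observable, for instance $Y=T\Gamma/2$ (section \ref{secprop}). By section \ref{secgrad}, the function $f=Y/\sqrt{2N}$ satisfies the hypotheses of Theorem \ref{thgeneral}. Taking $\nu=1$ there gives Eq.~\ref{varSK}.

For the tails we use a standard truncation argument, in the spirit of \cite{GM}. Let $\mu$ be a median of $f$, let $\sigma^2=N^{-1/4}\ln N$, and for integers $k\ge0$ put
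\[
\pi_k=\Prob(f>\mu+k\sigma),\qquad f_k=\min\big[\max(f-\mu-k\sigma,0),\,\sigma\big]
\]
The function $f_k$ is gauge invariant. Almost everywhere, its gradient matrix is $G$ where $\mu+k\sigma<f<\mu+(k+1)\sigma$, and zero elsewhere. So Theorem \ref{thgeneral} applies to it with $p\le2(\pi_k-\pi_{k+1})$.

Moreover $f_k=0$ with probability at least $1/2$, and $f_k=\sigma$ with probability at least $\pi_{k+1}$. Hence $\Var f_k\ge\sigma^2\pi_{k+1}/2$. We use Theorem \ref{thgeneral} with the exponent $\nu+1$, together with $\sigma^2\ge1/N$, and find
\[
\pi_{k+1}\le C(\pi_k-\pi_{k+1})+CN^{-\nu}
\]
with $C$ depending only on $\nu$. By iteration, $\pi_k\le[C/(1+C)]^k+CN^{-\nu}$. The same argument applies to $-f$, and Eq.~\ref{tailSK} follows. $\square$

\subsection{Energy barrier at zero temperature}

Let $U^*({\cal C},{\cal C}')$ be the minimum, over all single-flip paths from ${\cal C}$ to ${\cal C}'$, of the highest energy on the path. The largest energy barrier is
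\[
B_{max}=\max_{{\cal C},{\cal C}'}\left[U^*({\cal C},{\cal C}')-U({\cal C})-U({\cal C}')\right]+\min_{\cal C}U({\cal C})
\]
This is the quantity that governs the Arrhenius law of the Metropolis dynamics as $T\to0$ at fixed $N$ \cite{HS88}. It is gauge invariant, and it changes by at most $4\epsilon$ when all energies change by at most $\epsilon$. So $B_{max}/4$ is a gauge observable, and Theorem \ref{thSK} gives
\begin{equation}
\Var B_{max}\le C\,N^{3/4}\ln N
\end{equation}

\subsection{Comparison with previous results}

Sellke \cite{Sellke} proves that there are $T_*,c>0$ such that, for fixed $T<T_*$, the heat-bath mixing time exceeds $e^{cN/T}$ with probability tending to one. The mixing time and $t_{eq}$ differ by a factor polynomial in $N$, and the Metropolis and heat-bath rates differ by a factor of at most two. For these two dynamics and $T<T_*$, Eq.~\ref{varSK} therefore gives
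\begin{equation}
\frac{\Delta(N)}{\E\,\Gamma_{eq}}=O\left(N^{-5/8}\sqrt{\ln N}\right)
\end{equation}
The strict inequality $\psi_{width}<\psi$ suggested in \cite{MG} already follows in this range from \cite{Sellke} and Eq.~\ref{poincare}. What is new is that the relative fluctuations are smaller, by a power of $N$, than the $N^{-1/2}$ of the central limit theorem. In particular, although $\Gamma_{eq}$ is extensive, it does not fluctuate like a sum of $N$ independent contributions.

The bound $3/8$ holds at all temperatures, including the value $T=T_c/2$ of \cite{MG}. It is compatible with the estimate $0.26$ of \cite{MG}, and with the values $0.25$ and $1/3$ found in \cite{BJ,Billoire}. The last two refer to barriers read from the overlap distribution and from the equilibrium autocorrelation, which Theorem \ref{thSK} does not address. Since Eq.~\ref{tailSK} is written on the scale $N^{3/8}\sqrt{\ln N}$ rather than on the true scale $\Delta(N)$, it does not test the tail exponent $\eta\simeq1.36$ measured in \cite{MG}.

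\section{Conclusion}
\label{secconc}

We have shown that the logarithm of the largest relaxation time of the Gaussian SK model in zero field has a width of at most $C\,T^{-1}N^{3/8}\sqrt{\ln N}$, at every temperature. Only two facts about the dynamics were used:

(i) the spectrum of the quantum Hamiltonian is gauge invariant;

(ii) $T\ln E_n$ is Lipschitz with respect to uniform changes of the energy landscape.

The result therefore extends to any quantity with these two properties, whether or not it is convex in the couplings. For the free energy it is weaker than the sharp result of \cite{OAfluct}. Its interest lies in quantities defined by nested minima and maxima, such as barriers.

We have no reason to think that $3/8$ is optimal. The choice $\theta=N^{-1/4}$ is imposed by the term $\theta^2X_s$ in Eq.~\ref{stab}, which comes from the eigenvalues of the gradient close to zero. A finer treatment of these eigenvalues might lower the exponent to $1/3$, the value for the ground state energy of the spherical model, but we have not proved this. A power-law lower bound on the width, and the extension to binary couplings, also remain open.

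\end{document}
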